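# Long-Run Efficiency of Dynamic Contracts under Limited Liability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study profit-maximizing long-term contracts with an agent whose private type follows a Markov chain, and who must receive nonnegative utility in every period. Such contracts are known to become efficient eventually when types are i.i.d., and when there are only two types. We ask whether this remains true with any number of persistent types, and how long it takes.

We answer both questions. For every finite full-support chain and every discount factor, every optimal contract becomes exactly and permanently efficient at an almost surely finite time $\tau$, and $\Pr[\tau>t]=O(t^{-1/2})$. We require only that different types have different preferences: we use neither single crossing, nor stochastic dominance, nor the first-order approach. The rate is tight. With i.i.d. types, finitely many outcomes and a no-trade option, either the principal extracts the full first-best surplus, or every optimal contract loses $\Theta(t^{-1/2})$ expected surplus in period $t$. In the second case the expected time to efficiency is infinite. The upper bound also holds for revenue-optimal dynamic auctions with any number of bidders whose types are independent over time.

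## 1 Introduction

Many long-term relationships involve a party that has private information and little cash, such as a supplier who knows its costs or a tenant who knows what an asset is worth to them. A principal who deals with such an agent restricts trade in order to reduce information rents. A basic question in dynamic mechanism design is whether these distortions are temporary.

**Our model.** A principal commits to an infinite-horizon contract. In each period the agent privately observes a type, drawn from a finite Markov chain, and reports it. The history of reports determines an allocation and a payment. Both parties are risk neutral and have the same discount factor.

**Limited liability.** We require a truthful agent's utility to be nonnegative in every period. The principal therefore cannot collect future rents through an entry fee, and distortions can last for a long time even when types are i.i.d.

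Krishna, Lopomo and Taylor [KLT13] showed that with i.i.d. types the optimal contract eventually becomes efficient. Krasikov and Lamba [KL21] proved this for a Markov chain with two types. To our knowledge, the question has remained open for three or more persistent types, and no general rate of convergence was known.

**Challenges.** The known analyses first identify the binding incentive constraints, and then follow the agent's promised utility. With many persistent types the first step is unavailable. Even without limited liability, non-local constraints generically bind when interactions are frequent [BL19].

Moreover, an optimal contract does not move steadily toward efficiency. It can introduce distortions that the optimal one-shot contract does not have.

**Example 1.1 (Distortions that arrive late).** An asset is rented out each period at no cost. The agent's value is 2 or 3, with equal probability and independently over time, and the discount factor is $1/2$. The optimal one-shot price is 2, which is efficient.

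Now consider the contract that always rents at price 2, with three exceptions:

1. In period 1, a high report pays $17/8$.
2. In period 2, if the first report was low, a high report pays $9/4$.
3. In period 3, if both earlier reports were low, the price is 3 and a low report gets nothing.

The surcharge in each of the first two periods equals the discounted rent that a low report would forfeit. The contract is therefore truthful, and it respects limited liability. Compared with the constant price, it gains $\frac1{16}+\frac1{32}-\frac1{32}=\frac1{16}$ in revenue.

Our results imply that in this example every optimal contract becomes efficient with probability one, but takes infinite expected time to do so.

### 1.1 Our Results

Let $\tau$ be the first time after which the contract is efficient whatever the agent reports. Let $L_t$ be the expected surplus lost in period $t$, without discounting. Table 1 summarizes our results. They apply to *every* optimal contract and *every* discount factor, and the hidden constants depend only on the environment.

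| Setting | Result |
|---|---|
| One agent, any finite full-support Markov chain | $\Pr[\tau>t]$ and $L_t$ are $O(t^{-1/2})$ (Theorem 5.1) |
| One agent, i.i.d. types, finitely many outcomes including no trade | Both are $\Theta(t^{-1/2})$, unless the principal extracts the first-best surplus (Theorem 6.1) |
| Many independent agents, types i.i.d. over time | Both are $O(t^{-1/2})$ (Theorem 7.1) |

*Table 1: Summary of our results. The first two rows assume that different types have different preferences.*

The first row is our main result. Types need not be ordered, so it covers multi-dimensional screening and negatively correlated shocks.

The second row shows that the rate is tight for a whole class of environments, which includes the repeated sale of an indivisible good. It also isolates the effect of limited liability. With i.i.d. types and only an initial participation constraint, the optimal contract is efficient from period 2 onward. With limited liability, the first $T$ periods lose $\Theta(\sqrt T)$ surplus in total.

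**Paper organization.** Section 2 defines the model and Section 3 collects basic properties of contracts. Section 4 attaches a process of multipliers to an optimal contract. Section 5 proves the upper bound, Section 6 proves the lower bound, and Section 7 treats auctions. Section 8 reviews the techniques and Section 9 lists open questions. Appendix A covers randomized contracts and ex-post individual rationality.

### 1.2 Related Work

**Dynamic contracts with limited liability.** The closest papers are [KLT13] and [KL21]. Both study procurement of a one-dimensional quantity from a cash-constrained agent. They describe the short-run dynamics in much more detail than we do, and [KL21] also studies how persistence slows convergence. When quantities are bounded and transitions have full support, their settings are special cases of ours.

Clementi and Hopenhayn [CH06] and Fu and Krishna [FK19] study related financing problems, with i.i.d. and two-state Markov cash flows respectively. Krähmer and Strausz [KS24] consider serially independent types when the liquidity constraint also restricts deviations. Like [KLT13, KL21], we require truthfulness against all deviations.

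**Vanishing distortions without limited liability.** Battaglini [Bat05] proves convergence to efficiency for two Markov types. Pavan, Segal and Toikka [PST14] characterize distortions under the first-order approach, whose limits are examined in [BL19]. Garrett, Pavan and Toikka [GPT18] avoid that approach and obtain convergence for sufficiently patient players. Equal discounting matters: distortions can be permanent when the principal is more patient than the agent [KLM20].

**Martingales and recursive methods.** The observation that the marginal cost of promised utility is a martingale goes back to Thomas and Worrall [TW90]. Bloedel, Krishna and Leukhina [BKL21] use such a martingale to study the insurance of a risk-averse agent with Markov types, allowing for global incentive constraints. Vectors of promised utilities are due to Fernandes and Phelan [FP00], and recursive multipliers to Marcet and Marimon [MM19]. We use all three ideas. Our main addition is a uniform lower bound on the movement of the martingale.

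**Dynamic auctions.** Ex-post and per-period participation constraints are standard in work on repeated auctions [ADH16, BMP18, MPTZ19]. That work studies the structure, computation and revenue of optimal mechanisms. We study the long-run behavior of their allocations at a fixed discount factor.

## 2 Our Model

### 2.1 The Environment

The agent's types $\theta_1,\theta_2,\dots$ form a Markov chain on a finite set $\Theta$. The transition matrix is $P$, with rows $P_\theta$. Every entry of $P$ and of the initial distribution is at least some $\pi>0$. The discount factor is $\delta\in(0,1)$.

Allocations lie in a compact convex set $X\subset\mathbb R^d$. Type $\theta$ has an affine value function $v_\theta:X\to\mathbb R$, and the principal has a continuous convex cost $c:X\to\mathbb R$. For example, $X$ can be an interval of quantities, or the set of lotteries over finitely many outcomes.

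The *surplus* is $s_\theta=v_\theta-c$, and its maximum is $s^*_\theta$. An allocation that attains the maximum is *efficient* for $\theta$. Through Section 6 we assume that types have **distinct preferences**: for $\sigma\ne\theta$, the function $v_\sigma-v_\theta$ is not constant on $X$.

**Notation.** We write $v(x)=(v_\theta(x))_{\theta\in\Theta}$. The unit vectors of $\mathbb R^\Theta$ are $e_\theta$, and $\operatorname{osc}w=\max_\theta w_\theta-\min_\theta w_\theta$. We use the constants
$$\Delta=\max_{\sigma,\theta,x}|v_\sigma(x)-v_\theta(x)|,\qquad R=\max_{\theta,x}\big(s_\theta^*-s_\theta(x)\big),\qquad D=\frac{\Delta}{1-\delta},\qquad K=\frac{D}{1-\delta}.$$

### 2.2 Contracts

A *history* $h$ is a finite sequence of types, and $h_t=(\theta_1,\dots,\theta_t)$. We let $p(h)$ be the distribution of the next type, so $p(h\theta)=P_\theta$.

A *contract* assigns an allocation $x(h)$ and a payment to each nonempty history of reports. Payments are bounded, and the bound may depend on the contract. The *flow utility* $f(h\theta)$ is $v_\theta(x(h\theta))$ minus the payment at $h\theta$.

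Let $u_\theta(h)$ and $S_\theta(h)$ be the expected discounted utility and surplus after $h$, when the next type is $\theta$ and the agent is truthful. They are the unique bounded solutions of
$$u_\theta(h)=f(h\theta)+\delta P_\theta\cdot u(h\theta),\qquad S_\theta(h)=s_\theta(x(h\theta))+\delta P_\theta\cdot S(h\theta).$$
We may thus describe a contract by $x$ and a bounded function $u$.

**Definition 1.** A contract is *feasible* if for all $h,\sigma,\theta$,
$$u_\sigma(h)-u_\theta(h)\ \ge\ (v_\sigma-v_\theta)(x(h\theta))+\delta(P_\sigma-P_\theta)\cdot u(h\theta),\tag{IC}$$
$$u_\theta(h)\ \ge\ \delta P_\theta\cdot u(h\theta).\tag{LL}$$
It is *optimal* if it maximizes the profit $p(\emptyset)\cdot\big(S(\emptyset)-u(\emptyset)\big)$ among feasible contracts.

Condition (LL) says that $f\ge0$. Condition (IC) says that type $\sigma$ does not gain by reporting $\theta$ once. By full support and the one-shot deviation principle, this is equivalent to the optimality of truthful reporting.

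A contract is *efficient after $h$* if $x(h')$ is efficient for the last type of $h'$, for every proper extension $h'$ of $h$. We define
$$\tau=\min\{t\ge0:\text{the contract is efficient after }h_t\},\qquad L_t=\mathbb E\big[s^*_{\theta_t}-s_{\theta_t}(x(h_t))\big].$$
Then $\tau$ is a stopping time, and
$$L_{t+1}\le R\Pr[\tau>t].\tag{1}$$

## 3 Useful Properties of Contracts

Define the *envy* toward type $\theta$ at allocation $x$ by
$$\operatorname{envy}_\theta(x)=\max_\sigma\,(v_\sigma-v_\theta)(x)\ \ge 0 .$$
The first proposition shows that small rents force small envy, and that very large rents are unnecessary.

**Proposition 3.1.** *Every feasible contract satisfies the following.*

1. *$u(h)\ge0$ and $\operatorname{osc}u(h)\le D$ for all $h$.*
2. *$\operatorname{envy}_\theta(x(h\theta))\le\max_\sigma u_\sigma(h)$ for all $h,\theta$.*
3. *Let $\tilde u_\theta(h)=u_\theta(h)-\big(\min_\sigma u_\sigma(h)-\delta K\big)^+$. Then $(x,\tilde u)$ is feasible and $0\le\tilde u\le K$.*

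*In particular, an optimal contract exists.*

*Proof.* Flows are nonnegative, so $u\ge0$. By (IC), $\operatorname{osc}u(h)\le\Delta+\delta\sup_{h'}\operatorname{osc}u(h')$. Since $u$ is bounded, item 1 follows.

Rearranging (IC) gives
$$(v_\sigma-v_\theta)(x(h\theta))\le u_\sigma(h)-f(h\theta)-\delta P_\sigma\cdot u(h\theta)\le u_\sigma(h),$$
which is item 2.

For item 3, we have $0\le\tilde u\le\delta K+D=K$. Shifting each vector $u(h)$ by a constant does not affect (IC). If $u(h)$ is not shifted, then (LL) at $h\theta$ still holds, because $\tilde u(h\theta)\le u(h\theta)$. If it is shifted, then $\tilde u_\theta(h)\ge\delta K\ge\delta P_\theta\cdot\tilde u(h\theta)$.

Replacing $u$ by $\tilde u$ does not lower profit. The feasible contracts with $0\le u\le K$ form a compact set in the product topology, and profit is continuous on this set. The set is nonempty by Proposition 3.3 below. ∎

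Call the environment *rent-free* if every type $\theta$ has an efficient allocation with $\operatorname{envy}_\theta=0$.

**Proposition 3.2.** *In a rent-free environment, every optimal contract extracts the first-best surplus and has $\tau=0$. In any other environment, there are a type $\hat\theta$ and a constant $\eta>0$ such that for all $x\in X$,*
$$\operatorname{envy}_{\hat\theta}(x)\le\eta\quad\Longrightarrow\quad s^*_{\hat\theta}-s_{\hat\theta}(x)\ge\eta .\tag{2}$$

*Proof.* In a rent-free environment, the efficient allocations without envy are feasible together with $u\equiv0$, and they earn the first-best surplus. Since $u\ge0$ and all histories have positive probability, any contract with this profit is efficient everywhere.

Otherwise, for some $\hat\theta$ the continuous function $\max\{\operatorname{envy}_{\hat\theta},\,s^*_{\hat\theta}-s_{\hat\theta}\}$ is positive on $X$. Let $\eta$ be half its minimum. ∎

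We will compare optimal contracts with two static mechanisms.

**Definition 2.** A *menu with slack $\kappa\ge0$* consists of allocations $y_\theta\in X$ and utilities $w_\theta\in\mathbb R$ such that
$$w_\sigma-w_\theta\ge(v_\sigma-v_\theta)(y_\theta)+\kappa\qquad\text{for all }\sigma\neq\theta .$$

**Proposition 3.3.** *Efficient allocations $x^*_\theta$ with utilities $s^*_\theta$ form a menu with slack $0$. There is also a menu $(y^\circ,w^\circ)$ with slack $\kappa^\circ>0$. Repeating a menu with slack $\kappa$, with flows $w_\theta+C$ for a large constant $C$, satisfies (LL) strictly and satisfies (IC) with slack $\kappa$ for $\sigma\ne\theta$.*

*Proof.* The first claim follows from $s^*_\sigma\ge s_\sigma(x^*_\theta)=s^*_\theta+(v_\sigma-v_\theta)(x_\theta^*)$.

For the second, let $\bar x$ be a point in the relative interior of $X$, and let $g_\theta$ be the gradient of $v_\theta$ within the affine hull of $X$. These gradients are distinct, because preferences are. For small $\alpha>0$, put
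$$y^\circ_\theta=\bar x+\alpha g_\theta\in X,\qquad w^\circ_\theta=v_\theta(\bar x)+\tfrac\alpha2\|g_\theta\|^2 .$$
Then $w^\circ_\sigma-w^\circ_\theta-(v_\sigma-v_\theta)(y^\circ_\theta)=\frac\alpha2\|g_\sigma-g_\theta\|^2>0$.

When a menu is repeated, $u$ does not depend on the history, and $u_\sigma-u_\theta=w_\sigma-w_\theta+\delta(P_\sigma-P_\theta)\cdot u$. This gives the last claim. ∎

## 4 From Optimal Contracts to Multipliers

Fix an optimal contract. We attach to each history a number $\ell(h)$, the shadow price of limited liability, and a vector $\lambda(h)$, which records the pressure of the incentive constraints. We do not need to know which constraints bind.

**Lemma 4.1.** *There are numbers $\ell(h\theta)\ge0$, and numbers $\gamma_\sigma(h\theta)\ge0$ for $\sigma\ne\theta$, with the following properties. Set $\ell(\emptyset)=1$, $\lambda(\emptyset)=0$, and*
$$\lambda(h\theta)=\sum_{\sigma\ne\theta}\gamma_\sigma(h\theta)(e_\sigma-e_\theta),\qquad \xi(h)=\ell(h)p(h)+\lambda(h)P .$$
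*Then for all $h$ and $\theta$:*

- **(M1)** *The continuation contract after $h$ maximizes $p(h)\cdot S(\emptyset)-\xi(h)\cdot u(\emptyset)$ among feasible contracts.*
- **(M2)** $\sum_\theta p_\theta(h)\big(\ell(h\theta)e_\theta+\lambda(h\theta)\big)=\xi(h)$.
- **(M3)** *The allocation $x(h\theta)$ maximizes $s_\theta(x)-\lambda(h\theta)\cdot v(x)$ over $X$.*
- **(M4)** *$\lambda(h\theta)\cdot u(h)=\lambda(h\theta)\cdot\big(v(x(h\theta))+\delta Pu(h\theta)\big)$. If $\ell(h\theta)>0$, then $f(h\theta)=0$.*

*Proof.* Property (M1) holds at $\emptyset$ by optimality. Assume it holds at $h$, and write $p=p(h)$ and $\xi=\xi(h)$.

A feasible contract consists of a vector $u\in\mathbb R^\Theta$, first-period allocations $x_\theta$, and feasible continuation contracts with initial vectors $(S^\theta,u^\theta)$, subject to the first-period constraints (IC) and (LL). Without the first-period constraints, these choices range over a convex product set. On this set the objective
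$$\sum_\theta p_\theta\big[s_\theta(x_\theta)+\delta P_\theta\cdot S^\theta\big]-\xi\cdot u$$
is concave. The first-period constraints are affine and finite in number, and by Proposition 3.3 they can all be satisfied strictly.

The Lagrange multiplier theorem [Lue69, §8.3] therefore gives nonnegative multipliers such that our maximizer also maximizes the Lagrangian over the product set, and complementary slackness holds. Write these multipliers as $p_\theta\gamma_\sigma(h\theta)$ and $p_\theta\ell(h\theta)$. The Lagrangian is
$$\sum_\theta p_\theta\Big[s_\theta(x_\theta)-\lambda(h\theta)\cdot v(x_\theta)+\delta\big(P_\theta\cdot S^\theta-\xi(h\theta)\cdot u^\theta\big)\Big]+\Big(\sum_\theta p_\theta\big(\ell(h\theta)e_\theta+\lambda(h\theta)\big)-\xi\Big)\cdot u .$$
Since $u$ is unrestricted, its coefficient vanishes, which is (M2). The other terms are maximized separately, which gives (M3) and also (M1) at $h\theta$. Complementary slackness gives (M4). ∎

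Write $\ell_t=\ell(h_t)$ and $\Gamma(h)=\sum_\sigma\gamma_\sigma(h)$. The coordinates of $\lambda(h)$ sum to zero. We will repeatedly use that for every $w\in\mathbb R^\Theta$,
$$|\lambda(h\theta)\cdot w|\le\Gamma(h\theta)\operatorname{osc}w,\qquad\text{and}\qquad \lambda(h\theta)\cdot w\le0\ \text{ if }w_\theta=\max_\sigma w_\sigma .\tag{3}$$

**Corollary 4.2.** *The process $(\ell_t)$ is a nonnegative martingale. For $t,j\ge1$,*
$$\mathbb E[\lambda(h_{t+j})\mid h_t]=\lambda(h_t)P^j+\mathbb E\big[(\ell_t-\ell_{t+j})\,e_{\theta_{t+j}}\mid h_t\big].\tag{4}$$

*Proof.* Summing the coordinates of (M2) gives the martingale property. Put $\nu_t=\ell_te_{\theta_t}+\lambda(h_t)$. Then (M2) says that $\mathbb E[\nu_{t+1}\mid h_t]=\nu_tP$, so $\mathbb E[\nu_{t+j}\mid h_t]=\nu_tP^j$. Since $e_{\theta_t}P^j=\mathbb E[e_{\theta_{t+j}}\mid h_t]$, equation (4) follows. ∎

We say that $h'$ is at *depth $j$ below $h$* if it extends $h$ by $j\ge0$ reports.

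**Lemma 4.3.** *Suppose that $\ell>0$ at every history of depth at most $k$ below $h$. Then $u(h')\le K\delta^{k-j}$ at every $h'$ of depth $j\le k$ below $h$.*

*Proof.* Let $h'$ have depth $k$, and apply Proposition 3.1(3) to the continuation after $h'$. This leaves the surplus unchanged. The coordinates of $\xi(h')$ sum to $\ell(h')$, so it lowers $\xi(h')\cdot u(h')$ by $\ell(h')\big(\min_\sigma u_\sigma(h')-\delta K\big)^+$. By (M1) this quantity is zero. Hence $u(h')\le\delta K+D=K$.

By (M4), all flows at depths $1,\dots,k$ vanish. So $u_\theta(h')=\delta P_\theta\cdot u(h'\theta)$ at every depth $j<k$, and the claim follows by backward induction. ∎

## 5 Optimal Contracts Become Efficient

**Theorem 5.1.** *There is a constant $C$, depending only on the environment, such that every optimal contract satisfies $\Pr[\tau>t]\le C/\sqrt t$ and $L_t\le C/\sqrt t$ for all $t\ge1$. In particular, $\tau<\infty$ almost surely.*

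By Proposition 3.2 we may assume that the environment is not rent-free. We fix $\hat\theta$ and $\eta$ as in (2).

The proof has three steps. First, the shadow price keeps moving as long as it is positive. Second, once it is zero, a single suitable report makes the contract efficient. Third, a martingale estimate turns these two facts into a rate.

### 5.1 The Shadow Price Keeps Moving

When rents are small, continuation utilities have little effect on incentives. The current allocation can then be compared with a static menu.

**Claim 1.** *Suppose that all coordinates of $u(h)$ and $u(h\theta)$ are at most $\varepsilon$. Then every menu $(y,w)$ with slack $\kappa$ satisfies*
$$s_\theta(y_\theta)-s_\theta(x(h\theta))+(\kappa-2\varepsilon)\,\Gamma(h\theta)\ \le\ \lambda(h\theta)\cdot w .$$

*Proof.* Write $x,\lambda,\Gamma$ for the values at $h\theta$. By (M3),
$$s_\theta(y_\theta)-s_\theta(x)\le\lambda\cdot v(y_\theta)-\lambda\cdot v(x).$$
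By Definition 2, $\lambda\cdot v(y_\theta)\le\lambda\cdot w-\kappa\Gamma$. By (M4) and (3),
$$\lambda\cdot v(x)=\lambda\cdot u(h)-\delta\lambda\cdot Pu(h\theta)\ge-2\varepsilon\Gamma .$$
Combining the three inequalities proves the claim. ∎

The next lemma is the main step. Its constants are the same at all histories, although we have no a priori bound on $\ell(h)$ or $\lambda(h)$.

**Lemma 5.2.** *There are $k\in\mathbb N$ and $a>0$, depending only on the environment, with the following property. For every history $h$, some $h'$ of depth at most $k$ below $h$ satisfies $\ell(h')=0$ or $|\ell(h')-\ell(h)|\ge a$.*

*Proof.* Shift the utilities of the two menus in Proposition 3.3 by constants, so that both lie in $[0,W]^\Theta$ for some $W>0$. Call the shifted vectors $w^*$ and $w^\circ$. Set
$$\Gamma_0=\frac{2R}{\kappa^\circ},\qquad\Gamma_1=\frac{2R+\eta}{\kappa^\circ},\qquad a=\frac{\pi\eta}{8W},\qquad\varepsilon=\min\Big\{\frac{\kappa^\circ}4,\ \eta,\ \frac{\pi\eta}{8\Gamma_1}\Big\}.$$
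Choose $j\ge1$ with $\Gamma_0W(1-\pi)^j\le\pi\eta/4$. Then choose $k\ge j+1$ with $K\delta^{k-j-1}\le\varepsilon$.

Suppose that the conclusion fails at $h$. At all depths up to $k$, the price $\ell$ is then positive and within $a$ of $\ell(h)$. By Lemma 4.3, $u\le\varepsilon$ at all depths up to $j+1$. Hence Claim 1 applies to all allocations at depths $1,\dots,j+1$.

*Step 1: one report has bounded multipliers.* Let $\theta^\circ$ maximize $w^\circ$, and put $g=h\theta^\circ$. By (3), $\lambda(g)\cdot w^\circ\le0$. Claim 1, applied to $(y^\circ,w^\circ)$, gives $\frac{\kappa^\circ}{2}\Gamma(g)\le R$. Thus $\Gamma(g)\le\Gamma_0$.

*Step 2: the multipliers cancel on average.* Let $g'$ be the random history obtained by running the chain for $j$ steps from $g$, and let $\theta'$ be its last type. All entries of $P$ are at least $\pi$, so $\operatorname{osc}(Pw)\le(1-\pi)\operatorname{osc}w$ for every $w$. Also, $|\ell(g)-\ell(g')|<2a$. For $w\in\{w^*,w^\circ\}$, equations (3) and (4) therefore give
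$$\mathbb E[\lambda(g')\cdot w]\ \le\ \Gamma_0W(1-\pi)^j+2aW\ \le\ \frac{\pi\eta}2 .\tag{5}$$

*Step 3: the allocation is nearly efficient.* Take expectations in Claim 1 at $g'$, using the menu $(y^\circ,w^\circ)$. By (5), $\frac{\kappa^\circ}2\,\mathbb E[\Gamma(g')]\le R+\frac{\pi\eta}2$. Hence $\mathbb E[\Gamma(g')]\le\Gamma_1$.

Doing the same with the efficient menu gives
$$\mathbb E\big[s^*_{\theta'}-s_{\theta'}(x(g'))\big]\ \le\ \frac{\pi\eta}2+2\varepsilon\Gamma_1\ \le\ \frac{3\pi\eta}4 .$$

*Step 4: the rents are too small for this.* By Proposition 3.1(2), $\operatorname{envy}_{\theta'}(x(g'))\le\varepsilon\le\eta$. We have $\theta'=\hat\theta$ with probability at least $\pi$. By (2), the expected loss at $g'$ is therefore at least $\pi\eta$. This contradicts Step 3. ∎

### 5.2 After the Shadow Price Reaches Zero

The next lemma is a dynamic form of "no distortion at the top". Compare [GS82] for static screening with finitely many types, and [Bat05] for two Markov types.

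**Lemma 5.3.** *If $\ell(h)=0$, then the contract is efficient after $h\theta$ for some type $\theta$.*

*Proof.* Let $S^*$ be the first-best surplus vector, which solves $S^*=s^*+\delta PS^*$. Choose $\theta$ to maximize $S^*_\theta-u_\theta(h)$, and write $\lambda=\lambda(h\theta)$.

Since $\ell$ is a nonnegative martingale, $\ell(h\theta)=0$. Hence $\xi(h\theta)=\lambda P$, and its coordinates sum to zero. The repeated efficient menu is feasible. Its surplus vector is $S^*$, and its utility vector is $S^*$ plus a constant.

Compare with this contract in (M1) at $h\theta$, and with $x^*_\theta$ in (M3). Adding $\delta$ times the first inequality to the second gives
$$S_\theta(h)-\lambda\cdot\big(v(x(h\theta))+\delta Pu(h\theta)\big)\ \ge\ S^*_\theta-\lambda\cdot\big(v(x^*_\theta)+\delta PS^*\big).$$
By (M4), the left side equals $S_\theta(h)-\lambda\cdot u(h)$. Since $\lambda\cdot v(x^*_\theta)\le\lambda\cdot s^*$, the right side is at least $S^*_\theta-\lambda\cdot S^*$. By (3) and the choice of $\theta$,
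$$S^*_\theta-S_\theta(h)\le\lambda\cdot\big(S^*-u(h)\big)\le0 .$$
So no surplus is lost from $h\theta$ onward. By full support, every allocation from $h\theta$ onward is efficient. ∎

### 5.3 The Rate of Convergence

We use a variant of a standard hitting-time estimate for nonnegative martingales (see [LP17, Chapter 17]). We state it for several martingales, as Section 7 will need this.

**Lemma 5.4.** *Let $\ell^1,\dots,\ell^n$ be nonnegative martingales that start at $1$, and let $T$ be a stopping time, all for a filtration $(\mathcal F_t)$. Let $k\in\mathbb N$ and $a,q>0$. Suppose that for every $t$, on the event $\{T>t\}$, with conditional probability at least $q$ there is a time $t'\in[t,t+k]$ at which one of the following holds:*

1. *$T\le t'$;*
2. *$\ell^i_{t'}=0<\ell^i_t$ for some $i$;*
3. *$|\ell^i_{t'}-\ell^i_t|\ge a$ for some $i$.*

*Then $\Pr[T>t]\le C/\sqrt t$ for all $t\ge1$, where $C$ depends only on $n,k,a,q$.*

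*Proof.* Fix $b\ge\max\{1,a\}$, and let $\varphi(z)=4b^2-\big((2b-z)^+\big)^2$ for $z\ge0$. This function is concave and nonnegative, and $\varphi(1)\le4b$. For $z\le b$ and all $z'\ge0$,
$$\varphi(z')\le\varphi(z)+\varphi'(z)(z'-z)-\min\{|z'-z|,b\}^2 .\tag{6}$$
Define
$$Y_t=a^2\,\mathbf 1\{T>t\}+\sum_i\Big(\varphi(\ell^i_t)+a^2\,\mathbf 1\{\ell^i_t>0\}\Big).$$
A nonnegative martingale that reaches zero stays there, so none of the indicators ever increases. Hence $Y$ is a nonnegative supermartingale.

Let $T'$ be the minimum of $T$ and the first time some $\ell^i$ exceeds $b$. On $\{T'>t\}$, let $t'$ be the first time in $[t,t+k]$ at which one of the three events holds, or $t+k$ if there is none. Events 1 and 2 each lower an indicator, and event 3 makes the last term of (6) at least $a^2$. By optional stopping,
$$\mathbb E[Y_{t+k}\mid\mathcal F_t]\le\mathbb E[Y_{t'}\mid\mathcal F_t]\le Y_t-qa^2\qquad\text{on }\{T'>t\}.$$
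Summing over $t=0,k,2k,\dots$ gives
$$\mathbb E[T']\le k\sum_{m\ge0}\Pr[T'>mk]\le\frac{k\big(4nb+(n+1)a^2\big)}{qa^2}.$$
By the maximal inequality, some $\ell^i$ ever exceeds $b$ with probability at most $n/b$. Thus $\Pr[T>t]\le n/b+\mathbb E[T']/t$. Taking $b=\max\{1,a\}\sqrt t$ completes the proof. ∎

*Proof of Theorem 5.1.* Apply Lemma 5.4 with $n=1$, $T=\tau$, $q=\pi^k$, and the constants $k,a$ of Lemma 5.2. If $\ell_t>0$, then by Lemma 5.2 event 2 or event 3 occurs with probability at least $\pi^k$. If $\ell_t=0$, then by Lemma 5.3 event 1 occurs with probability at least $\pi$. The bound on $L_t$ follows from (1). ∎

## 6 A Matching Lower Bound

In this section types are i.i.d. with distribution $p$. The set $X$ consists of the lotteries over finitely many outcomes, and $c$ is affine. One of the outcomes is *no trade*, which every type values at zero.

Such an environment is typically not rent-free. For instance, the sale of a costless indivisible good is not rent-free as soon as two different positive values are possible.

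**Theorem 6.1.** *If such an environment is not rent-free, then every optimal contract has $L_t=\Theta(t^{-1/2})$ and $\Pr[\tau>t]=\Theta(t^{-1/2})$ as $t\to\infty$. In particular, $\mathbb E[\tau]=\infty$.*

The idea is that with finitely many outcomes, a small rent buys only a proportionally small gain in current surplus. This forces the shadow price to move in bounded steps, and such a martingale cannot be absorbed quickly.

All rows of $P$ are now equal, so $\lambda(h)P=0$ and $\xi(h)=\ell(h)p$. Let $U(h)=p\cdot u(h)$ be the expected rent after $h$.

**Lemma 6.2.** *There is a constant $B$ such that for all $h$ and $\theta$,*
$$|\ell(h\theta)-\ell(h)|\le B\qquad\text{and}\qquad\ell(h)U(h)\le\frac R{1-\delta}.$$

*Proof.* Let $s^0_\theta=\max\{s_\theta(x):\operatorname{envy}_\theta(x)=0\}$. This is a linear program, and it is feasible because of the no-trade outcome. By linear programming duality, there is a constant $H$ such that
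$$s_\theta(x)\le s^0_\theta+\pi H\operatorname{envy}_\theta(x)\qquad\text{for all }x\text{ and }\theta .\tag{7}$$
For $U\ge0$, let
$$Q(U)=\sup\Big\{p\cdot S(\emptyset)-\frac{p\cdot s^0}{1-\delta}\ :\ \text{the contract is feasible and }p\cdot u(\emptyset)\le U\Big\}.$$
The function $Q$ is concave, nondecreasing, and at most $R/(1-\delta)$. Also $Q(0)\ge0$, because the allocations that attain $s^0$ are feasible with $u\equiv0$.

Consider a feasible contract with expected rent at most $U$. Each $u_\sigma(\emptyset)$ is at most $U/\pi$. By Proposition 3.1(2) and (7), the expected first-period surplus is then at most $p\cdot s^0+HU$. By (LL), the mean continuation rent is at most $U/\delta$. Concavity of $Q$ now gives
$$Q(U)\le HU+\delta\,Q(U/\delta).\tag{8}$$
For $U>0$ put $r(U)=Q(U)/U$. This function is nonincreasing, and (8) says that
$$r(U/\delta)\ge r(U)-H .\tag{9}$$

We return to the optimal contract. First, $U(h)>0$ for every $h$. Otherwise $u$ would vanish at $h$ and at all its extensions. By Proposition 3.1(2) and (2), the contract would then never become efficient once $h$ is reached, contradicting Theorem 5.1.

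By (M1), $U(h)$ maximizes $Q(U)-\ell(h)U$ over $U\ge0$. Comparing with $U=0$ gives $\ell(h)U(h)\le Q(U(h))$, which proves the second inequality of the lemma. Comparing with $U=U(h)/\delta$ and using (8) gives
$$\ell(h)\,\frac{1-\delta}{\delta}\,U(h)\ \ge\ Q\big(U(h)/\delta\big)-Q(U(h))\ \ge\ \frac{1-\delta}\delta\,Q(U(h))-\frac H\delta\,U(h).$$
Together these comparisons show that
$$r(U(h))-\frac H{1-\delta}\ \le\ \ell(h)\ \le\ r(U(h)).\tag{10}$$

Choose $m$ with $\delta^m\le\pi\delta$. By (LL), $U(h\theta)\le u_\theta(h)/\delta\le U(h)/\delta^m$. Using (9) $m$ times gives $r(U(h\theta))\ge r(U(h))-mH$. By (10),
$$\ell(h\theta)-\ell(h)\ge-B_0,\qquad\text{where }B_0=mH+\frac H{1-\delta}.$$
These increments have mean zero, and each type has probability at least $\pi$. So each increment is also at most $B_0/\pi$, and we may take $B=B_0/\pi$. ∎

*Proof of Theorem 6.1.* By Theorem 5.1 and (1), it suffices to show that $L_t=\Omega(t^{-1/2})$.

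Let $b=R/\big((1-\delta)\pi\eta\big)$. If $\ell(h)>b$, then Lemma 6.2 gives $U(h)\le\pi\eta$, so $u(h)\le\eta$. By Proposition 3.1(2) and (2), type $\hat\theta$ then loses at least $\eta$ in the next period. Hence
$$L_{t+1}\ge\pi\eta\Pr[\ell_t>b].\tag{11}$$

We next find a history with a large shadow price. Suppose that $\ell(h)\ge1$. By Lemma 5.2, with probability at least $\pi^k$ the price moves by at least $\min\{a,1\}$ within $k$ periods. Stop it at the first such move, or after $k$ periods if there is none. The resulting change has mean zero, and its mean absolute value is at least $\pi^k\min\{a,1\}$. So on some path the price rises by at least $\frac12\pi^k\min\{a,1\}$.

Starting from $\ell(\emptyset)=1$ and repeating, we obtain a history $g$ with $z:=\ell(g)\ge b+1$. Its length $t_0$ is bounded in terms of the environment, and so is $z\le1+Bt_0$.

Condition on $h_{t_0}=g$, and put $Z_j=\ell_{t_0+j}$. This is a nonnegative martingale with mean $z$ and increments bounded by $B$. Thus $\mathbb E[Z_{j+1}^3]\le\mathbb E[Z_j^3]+3B^2z+B^3$, and so $\mathbb E[Z_j^3]=O(j)$. By Hölder's inequality,
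$$1\le z-b\le\mathbb E\big[Z_j\mathbf 1\{Z_j>b\}\big]\le\mathbb E[Z_j^3]^{1/3}\,\Pr[Z_j>b]^{2/3}.$$
Therefore $\Pr[Z_j>b]=\Omega(j^{-1/2})$. The history $g$ has probability at least $\pi^{t_0}$, so (11) completes the proof. ∎

## 7 Dynamic Auctions with Many Agents

Now there are $n$ agents, with finite type sets and affine values $v^i_{\theta^i}$. Types are independent across agents and i.i.d. over time. Each profile $\theta=(\theta^1,\dots,\theta^n)$ has probability $p_\theta\ge\pi$. The surplus is $s_\theta=\sum_iv^i_{\theta^i}-c$, and $\Delta$ is maximized over agents as well. Reports are made public after each period. We no longer assume distinct preferences.

Let $\mathcal C$ be the set of truthful static mechanisms, written as allocations and utilities $(x_\theta,u^1_\theta,\dots,u^n_\theta)_\theta$. Truthfulness may be either Bayesian or in dominant strategies. In both cases $\mathcal C$ has the following properties:

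- It is closed and convex, and it is invariant under adding a constant to one agent's utilities.
- It contains an efficient Groves mechanism $(x^*,w)$, with $w^i_\theta=s^*_\theta-\min_{\theta'}s^*_{\theta'}$. Fix $W$ such that all $w^i_\theta$ lie in $[0,W]$.
- In any element of $\mathcal C$, one agent's utilities can be *normalized* to lie in $[0,\Delta]$ without changing anything else. For dominant strategies, subtract $\min_{\theta^i}u^i_{(\theta^i,\theta^{-i})}$ for each $\theta^{-i}$. In the Bayesian case, take the interim utilities and subtract their minimum.

As before, a contract is described by $x$ and bounded utilities $u^i_\theta(h)$. Put $U^i(h)=\sum_\theta p_\theta u^i_\theta(h)$. Future types are independent of present ones. So a contract is *feasible* exactly when, for every $h$,
$$\big(x(h\theta),u^1_\theta(h),\dots,u^n_\theta(h)\big)_\theta\in\mathcal C\qquad\text{and}\qquad u^i_\theta(h)\ge\delta U^i(h\theta)\ \text{ for all }i,\theta .$$
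Profit is expected discounted surplus minus $\sum_iU^i(\emptyset)$.

**Theorem 7.1.** *An optimal contract exists. Every optimal contract satisfies $\Pr[\tau>t]=O(t^{-1/2})$ and $L_t=O(t^{-1/2})$.*

*Proof.* *Bounding rents.* Take a feasible contract and an agent $i$. At every history, normalize $u^i(h)$ and then shift it to have mean $D$. The new utilities are at least $D-\Delta=\delta D$, so the contract remains feasible. Now $U^i\equiv D$, while the allocations and the other agents' utilities are unchanged.

For each $i$, apply this operation to the continuation after every minimal history with $U^i(h)>D$. This preserves feasibility and does not lower profit. We may thus restrict attention to contracts with $0\le u^i\le D/\pi$, and existence follows by compactness.

*Multipliers.* Fix an optimal contract and set $\ell^i(\emptyset)=1$. Suppose that the continuation after $h$ maximizes expected surplus minus $\sum_i\ell^i(h)U^i(\emptyset)$. We argue as in Lemma 4.1, but dualize only the first-period liability constraints, which can be made strict by adding constants.

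This gives multipliers $\ell^i(h\theta)\ge0$ with three properties:

- The continuation after $h\theta$ maximizes the same objective with weights $\ell^i(h\theta)$.
- Agent $i$'s flow at $h\theta$ is zero whenever $\ell^i(h\theta)>0$.
- The static mechanism used after $h$ maximizes, over $\mathcal C$,
$$\sum_\theta p_\theta\Big[s_\theta(x_\theta)+\sum_i\big(\ell^i(h\theta)-\ell^i(h)\big)u^i_\theta\Big].\tag{12}$$

Since $\mathcal C$ is invariant under constant shifts, (12) forces each $\ell^i$ to be a martingale. By the first part of the proof, $\ell^i(h)>0$ implies $U^i(h)\le D$.

*Movement.* Call a set $I$ of agents *free* if some efficient element of $\mathcal C$ has $u^i\equiv0$ for all $i\in I$. There is an $\eta>0$ with the following property. If $I$ is not free, then every element of $\mathcal C$ with $0\le u^i\le\eta$ for all $i\in I$ loses more than $\eta$ in expected surplus. This follows by compactness, after normalizing the utilities of the agents outside $I$.

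Choose $k\ge1$ with $D\delta^k/\pi\le\eta$, and put $a=\eta/\big(n(\eta+W)\big)$. Fix $h$, and let $I=\{i:\ell^i(h)>0\}$.

Suppose first that $I$ is free. Repeat the corresponding static mechanism forever, shifting the other agents' flows to be nonnegative. This yields first-best surplus and zero weighted rents. The continuation after $h$ does at least as well, so the contract is efficient after $h$.

Now suppose that $I$ is not free. Assume that at all depths up to $k$ below $h$, each $\ell^i$ with $i\in I$ is positive and within $a$ of $\ell^i(h)$. The flows of these agents then vanish for $k$ periods. So $U^i(h)\le D\delta^k$, and hence $u^i(h)\le\eta$, for all $i\in I$. For $i\notin I$ we have $\ell^i(h\theta)=\ell^i(h)=0$. Comparing with the Groves mechanism in (12) gives
$$\sum_\theta p_\theta\big(s^*_\theta-s_\theta(x(h\theta))\big)\le\sum_{i\in I}\sum_\theta p_\theta\big(\ell^i(h\theta)-\ell^i(h)\big)\big(u^i_\theta(h)-w^i_\theta\big)\le na(\eta+W)=\eta .$$
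This contradicts the choice of $\eta$.

So on $\{\tau>t\}$, event 2 or event 3 of Lemma 5.4 occurs with probability at least $\pi^k$. That lemma and (1) complete the proof. ∎

## 8 Summary of Our Techniques

**Using binding liability constraints to reach a static problem.** If limited liability binds on every path for many periods, then promised utilities are tiny, and dynamic incentives are almost static. We can then test the multipliers against two fixed menus. A strictly truthful menu bounds their size, and an efficient menu bounds the lost surplus. Mixing makes the incentive multipliers cancel on average, so a nearly constant shadow price would imply near-efficiency with almost no rents. This is impossible unless the environment is rent-free.

**Bounding the steps of the martingale from both sides.** A lower bound on the movement of the shadow price gives the $O(t^{-1/2})$ tail. With finitely many outcomes and i.i.d. types, the price is within a constant of $Q(U)/U$, and this ratio changes by a bounded amount when the rent is multiplied by a constant. The resulting upper bound on the steps gives the matching lower bound.

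## 9 Future Directions

**Exact rates with persistence.** Our upper bound holds for every full-support chain, but we prove the lower bound only for i.i.d. types. It would be interesting to determine which chains and surplus functions give faster convergence.

**Many agents with persistent types.** Step 1 of Lemma 5.2, and also Lemma 5.3, select a report that maximizes a single vector. With several agents there is one such vector per agent, and we do not know whether efficiency is reached.

**Richer type processes.** Our constants depend on the smallest transition probability. Chains without full support and continuous type spaces need further ideas.

## Appendix A: Generalizations of Our Model

### A.1 Ex-Post Individual Rationality

*Ex-post individual rationality* requires only that $\sum_{t\ge1}\delta^{t-1}f(h_t)\ge0$ on every infinite truthful path. An intermediate requirement is that every partial sum be nonnegative. It is known that payments can be re-timed to pass between such requirements (see, e.g., [ADH16]). We include the argument for our setting.

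**Proposition A.1.** *Theorems 5.1, 6.1 and 7.1 remain true when limited liability is replaced by either requirement.*

*Proof.* Limited liability implies the intermediate requirement, which implies ex-post individual rationality. So it suffices to convert a truthful ex-post individually rational contract into a feasible one with the same allocations and profit. We treat each agent separately.

Suppose that $|f|\le F$, and define
$$m_t=\Big(\sum_{j\le t}\delta^{j-1}f(h_j)-\frac{F\delta^t}{1-\delta}\Big)^+,\qquad\tilde f(h_t)=\frac{m_t-m_{t-1}}{\delta^{t-1}} .$$
At time $t$, the expression inside the positive part increases by $\delta^{t-1}(f(h_t)+F)$. Hence $0\le\tilde f\le2F$. Moreover, $m_0=0$ and $m_t\to\sum_j\delta^{j-1}f(h_j)$.

Replacing $f$ by $\tilde f$ therefore leaves the total discounted payment unchanged on every sequence of reports. Incentives and profit are unchanged, and limited liability now holds. ∎

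### A.2 Randomized Contracts

Suppose that a contract uses random coins, which may be shown to the agent. Replace the allocation and the payment at each history of reports by their expectations over the coins.

Values are affine, so every strategy that ignores the coins has the same payoff as before. The averaged contract is therefore truthful and respects limited liability. Since $c$ is convex, its profit is at least as large.

If the randomized contract is optimal, then so is its average, and the two have the same expected surplus at every history. They thus have the same losses $L_t$. Wherever the average is efficient, the randomized allocation is efficient almost surely. Hence the upper bounds on $\Pr[\tau>t]$ and all bounds on $L_t$ carry over, and the lower bound on $\Pr[\tau>t]$ follows from (1).
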